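# Arithmetic diagonal cycles in low dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rapoport, Smithling and Zhang that their semi-global conjecture holds at non-split finite places when $n\le 3$. We also reprove the arithmetic fundamental lemma and the arithmetic transfer identities on which it rests. In the ramified case we obtain an explicit test function.

## 1. Introduction

The Gross–Zagier formula expresses heights of Heegner points through central derivatives of $L$-functions. The Arithmetic Gan–Gross–Prasad conjecture [GGP] predicts an analogue for diagonal cycles on products of unitary Shimura varieties. W. Zhang [Z1] proposed to approach it by comparing intersection numbers with a relative trace formula, one place at a time. Rapoport, Smithling and Zhang [RSZ3] constructed integral models for this comparison and carried it out at finite places for $n\le3$. Our aim is a simpler proof of their theorem, including its local ingredients.

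We adopt the definitions and standing hypotheses of [RSZ3, §§4, 7, 8]. Thus $F/F_0$ is a CM extension, $W=W^\flat\oplus Fu$ is a hermitian space of dimension $n\geq2$, and
$$H=\mathrm U(W^\flat),\qquad G_W=H\times \mathrm U(W),\qquad G'=\operatorname{Res}_{F/F_0}(\mathrm{GL}_{n-1}\times\mathrm{GL}_n).$$
We fix a finite place $v_0$ of $F_0$ that is non-split in $F$. The standing hypotheses require that $v_0$ be unramified over an odd prime $p$, that places of AT type have degree one, and that AT type (4) not occur. The terms in the theorem are recalled in Section 6.

**Theorem 1.1** ([RSZ3, Th. 1.2]). *Let $n\le3$. Let $f$ be a completely decomposed element of the prime-to-$p$ Hecke algebra, and let $f'=\otimes f'_v$ be a Gaussian test function whose finite part is a smooth transfer of $f$. Suppose that both have regular support at a finite place $v_1\nmid p$.*

(i) *If $v_0$ is of hyperspecial type and $f'_{v_0}=\mathbf 1_{G'(O_{F_0,v_0})}$, then $\operatorname{Int}_{v_0}(f)=-\partial J_{v_0}(f')$.*

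(ii) *If $v_0$ is of AT type, then*
$$\operatorname{Int}_{v_0}(f)=-\partial J_{v_0}(f')-J(f'_{\rm corr})$$
*for a pure tensor $f'_{\rm corr}$ that agrees with $f'$ away from $v_0$. Moreover, $f'$ can be chosen so that $f'_{\rm corr}=0$, with $f'_{v_0}$ independent of $f$.*

The difficulty lies in the following local statement, whose notation is explained in Section 2.

**Theorem 1.2.** *In each of the cases* (a)–(d) *of §2.1 there is an explicit $f^\natural\in C_c^\infty(G')$ such that, for regular semisimple $\gamma$ matching $g$,*
$$\begin{aligned}
&\omega(\gamma)\operatorname{Orb}(\gamma,f^\natural)=\operatorname{Orb}(g,\mathbf 1_K)&&\text{if } g\in G_W,\\
&\operatorname{Orb}(\gamma,f^\natural)=0,\quad \omega(\gamma)\,\partial\!\operatorname{Orb}(\gamma,f^\natural)=-\operatorname{Int}(g)\log q_F&&\text{if } g\in G_{\mathbb W}.
\end{aligned}$$
*In the hyperspecial case* (a), *$f^\natural=\mathbf 1_{G'(O)}$.*

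In [RSZ3] the existence of $f^\natural$ is quoted from three papers. The hyperspecial case is the arithmetic fundamental lemma, proved for $n\le3$ in [Z1] by computing both sides. Mihatsch [M1] shortened that computation for $q\ge5$. The other cases are the arithmetic transfer theorems of [RSZ1, RSZ2]. The unramified identities now have global proofs in all dimensions [Z3, MZ, ZZ]. For the ramified case with $n=3$ we know of no proof besides that of [RSZ1]; compare the survey in [LRZ, §1]. No explicit test function is available there, so that proof develops germ expansions at all singular orbits and compares them with the intersection numbers.

Our proof rests on two observations, which we have not found in the literature.

- In the ramified case there is a test function whose orbital integral is a twisted divisor sum in a quadratic order. This removes the need for germ expansions and for the existence theorem for smooth transfer.
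- For $n=3$, ramified or not, the two orbital integrals and the intersection number all obey a recursion of the form $A=(\text{elementary term})+q\tilde A$. So we only compare elementary terms and initial values, and never need closed formulas.

Several ideas are borrowed. The global argument is that of [Z1, RSZ3]. The Cayley transform is used as in [M1, RSZ1], following an idea of Zhang. Lemma 4.2 goes back to [KR2, §8] and [RSZ1]. Counting stable lattices on the tree is familiar from [KR1], and an element like our $w$ appears in [Ch] in connection with the Gross–Keating formula. The function $\psi$ of §3.1 is inflated from the standard cuspidal function on $\mathfrak{sl}_2(\mathbb F_q)$, cf. [Lu]. The only intersection formula we quote is the classical one of Gross and Keating for quasi-canonical liftings. From [RSZ3] we take only the objects needed to state Theorem 1.1.

The paper is organized as follows. Section 2 fixes the local setting. Sections 3 and 4 establish the recursions for orbital integrals and for intersection numbers. Section 5 deduces Theorem 1.2, and Section 6 deduces Theorem 1.1. An appendix treats the other places above $p$.

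### Notation

In Sections 2–5, $F/F_0$ is a quadratic extension of $p$-adic fields with $p$ odd, and $\eta$ is its quadratic character. We write $O=O_{F_0}$, with uniformizer $\varpi$ and $\operatorname{ord}\varpi=1$. The residue fields of $F_0$ and $F$ have $q$ and $q_F$ elements. We choose $\theta=-\bar\theta$ with $O_F=O[\theta]$ and put $\varepsilon=\operatorname{ord}\theta^2$. So $\varepsilon=0$ if $F/F_0$ is unramified, and $\varepsilon=1$ if it is ramified.

We write $\operatorname{Nm}$ for norms and reduced norms. The quaternion division algebra is $D$, and $\operatorname{ord}_D=\operatorname{ord}\circ\operatorname{Nm}$. Maximal compact subgroups of general linear groups have volume $1$. Finally,
$$[m]=\sum_{i=0}^m(-X)^i .$$
At $X=1$ this polynomial equals $1$ if $m$ is even. If $m$ is odd, it vanishes there and has derivative $-(m+1)/2$.

## 2. Group-theoretic and geometric setup

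### 2.1. The four cases

Put $\kappa=(u,u)$. For $n\le3$, the lattices $\Lambda^\flat\subset W^\flat$ and $\Lambda\subset W$ that define the level at $v_0$ are as follows.

| Case | Type in [RSZ3] | $F/F_0$ | $n$ | $\Lambda^\flat$ | $\operatorname{ord}\kappa$ |
|---|---|---|---|---|---|
| (a) | hyperspecial | unramified | 2, 3 | self-dual | 0 |
| (b) | AT (1) | unramified | 2, 3 | self-dual | 1 |
| (c) | AT (3) | ramified | 3 | $\theta$-modular | 0 |
| (d) | AT (2) | ramified | 2 | self-dual | 0 |

Here $L$ is *$\theta$-modular* if $L^*=\theta^{-1}L$. In (a)–(c), $\Lambda=\Lambda^\flat\oplus O_Fu$. In (d), $W$ is split, and $\Lambda$ is one of the two $\theta$-modular lattices $\Lambda^\pm\subset\Lambda^\flat\oplus O_Fu$. These correspond to the two isotropic lines modulo $\theta$, and $-1\in H$ interchanges them.

Let $K=K_H\times K_G$ be the stabilizer of $(\Lambda^\flat,\Lambda)$. We give $K'_H=K_H\cap K_G$ volume $1$. Let $\mathbb W^\flat$ be the hermitian space of dimension $n-1$ not isometric to $W^\flat$, and put $\mathbb W=\mathbb W^\flat\oplus Fu$.

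### 2.2. Formal moduli spaces

Let $\mathbb E$ be the formal $O$-module of dimension $1$ and height $2$ over $\overline{\mathbb F}_q$, so that $\operatorname{End}\mathbb E=O_D$. Let $\mathcal X$ be its universal deformation over the Lubin–Tate space $\mathcal L=\operatorname{Spf}O_{\breve F}[[T]]$. Let $\mathcal E$ be the canonical lifting for $O_F$, and let $\bar{\mathcal E}$ be the same module with the conjugate action. We embed $F$ in $D$ by the latter action.

Let $\mathcal N$ be the product of the Rapoport–Zink spaces of levels $\Lambda^\flat$ and $\Lambda$. Their framing objects are, up to isogeny, $\mathbb Y$ and $\mathbb Y\times\bar{\mathbb E}$. Here $\operatorname{Hom}^\circ_{O_F}(\bar{\mathbb E},\mathbb Y)=\mathbb W^\flat$, with the negative of the form given by the polarizations. The group $G_{\mathbb W}$ acts on $\mathcal N$, and $\mathrm U(\mathbb W^\flat)$ preserves the diagonal cycle $\Delta$. We use the following descriptions from [KR2, §§2, 8], [RSZ1, §6] and [RSZ2].

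**(N1)** The space $\mathcal N$ is regular of dimension $2n-2$, and $\Delta$ is regular of dimension $n-1$. In (a)–(c), $\Delta$ is the graph of $Y\mapsto Y\times\bar{\mathcal E}$.

**(N2)** The space of rank one is $\operatorname{Spf}O_{\breve F}$, with universal object $\mathcal E$.

**(N3)** The space of rank two, of self-dual level if $\varepsilon=0$ and $\theta$-modular level if $\varepsilon=1$, consists of $1+\varepsilon$ copies of $\mathcal L$. On each copy the universal object is $O_F\otimes_O\mathcal X$, polarized by the trace form of $O_F$ and a principal polarization of $\mathcal X$.

**(N4)** In (d), $\Delta$ consists of one section in each copy of $\mathcal L$. Over it, the framing lifts to an $O_F$-linear isogeny of degree $q$ from the universal object to $\mathcal E\times\bar{\mathcal E}$.

Put $\operatorname{Int}(g)=\chi(\mathcal O_\Delta\otimes^{\mathbb L}\mathcal O_{g\Delta})$. We will see that $\Delta\cap g\Delta$ has finite length for regular semisimple $g$. By (N1) the higher Tor groups then vanish, so $\operatorname{Int}(g)$ is this length.

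### 2.3. Orbit matching

Let $S=\{\gamma\in\mathrm{GL}_n(F)\mid\gamma\bar\gamma=1\}$, and regard $u$ as the last basis vector. An element of $S$ *matches* an element of $\mathrm U(W)$ or $\mathrm U(\mathbb W)$ if the two are conjugate under $\mathrm{GL}_{n-1}(F)$. This gives a bijection between the regular semisimple orbits in $S$ and those in the two unitary groups together. The same holds over a number field, with $W^\flat$ running through all hermitian spaces of dimension $n-1$ [Z1, Lem. 2.3].

Extend $\eta$ to a character $\tilde\eta$ of $F^\times$, unramified if $\varepsilon=0$. For $\gamma\in S$ put
$$\operatorname{Orb}(\gamma,\phi,s)=\int_{\mathrm{GL}_{n-1}(F_0)}\phi(h^{-1}\gamma h)\,\eta(\det h)\,|\det h|^s\,dh,\qquad
\omega(\gamma)=\tilde\eta\Big(\frac{\det(u,\gamma u,\dots,\gamma^{n-1}u)}{\det\gamma}\Big).$$
We identify a unitary element $g$ with the pair $(1,g)$.

**Proposition 2.1.** *There is $\phi\in C_c^\infty(S)$, equal to $\mathbf 1_{S(O)}$ in case* (a), *with the following property. For regular semisimple $\gamma$ matching $g$, the function $\omega(\gamma)\operatorname{Orb}(\gamma,\phi,s)$ is a power of $q^s$ times $P(q^s)$, where $P$ is a polynomial satisfying*
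$$\begin{aligned}&P(1)=\operatorname{Orb}(g,\mathbf 1_K)&&\text{if } g\in \mathrm U(W),\\ &P(1)=0,\quad \operatorname{Int}(g)=-(1+\varepsilon)P'(1)&&\text{if } g\in \mathrm U(\mathbb W).\end{aligned}$$

The proof occupies Sections 3–5.

*Proof of Theorem 1.2 from Proposition 2.1.* For $\gamma=(\gamma_1,\gamma_2)\in G'$, put $a=\gamma_1^{-1}\gamma_2$ and $r=a\bar a^{-1}\in S$. Then $\gamma$ matches the same elements as $r$, and $\omega(\gamma)=\tilde\eta(\det a)^{3-n}\omega(r)$. The total argument of $\tilde\eta$ here lies in $\theta F_0$, so another choice of $\tilde\eta$ changes $\omega(\gamma)$ only by a constant. By definition,
$$\operatorname{Orb}(\gamma,f',s)=\int f'(h^{-1}\gamma_1h_1,\,h^{-1}\gamma_2h_2)\,|\det h|_F^s\,\eta(\det h_1)^n\,\eta(\det h_2)^{n-1},$$
where the integral is over $\mathrm{GL}_{n-1}(F)\times\mathrm{GL}_{n-1}(F_0)\times\mathrm{GL}_n(F_0)$. Its value and derivative at $s=0$ are $\operatorname{Orb}$ and $\partial\!\operatorname{Orb}$.

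Choose $\rho\in C_c^\infty(\mathrm{GL}_n(F))$ with $\int\rho(ah_2)\,dh_2=1$ whenever $a\bar a^{-1}\in\operatorname{supp}\phi$, and set
$$f^\natural(\gamma)=\mathbf 1_{\mathrm{GL}_{n-1}(O_F)}(\gamma_1)\,\rho(a)\,\tilde\eta(\det a)^{n-3}\,\phi(r).$$
Integrating over $h$ and $h_2$ gives
$$\omega(\gamma)\operatorname{Orb}(\gamma,f^\natural,s)=|\det\gamma_1|_F^s\;\omega(r)\operatorname{Orb}(r,\phi,2s).$$
The required identities follow, since $2\log q=(1+\varepsilon)\log q_F$. In case (a), $\mathrm{GL}_n(O_F)$ maps onto $S(O)$. So we may take $\rho=\mathbf 1_{\mathrm{GL}_n(O_F)}$, which gives $f^\natural=\mathbf 1_{G'(O)}$. ∎

## 3. Orbital integrals

Sections 3 and 4 concern the Lie algebra problem for $n=3$. We use the tree of homothety classes of lattices in a plane over $F_0$. The neighbors of $M$ correspond to the lines in $M/\varpi M$, and the vertices stable under a given endomorphism form a subtree.

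### 3.1. The linear side

Consider a triple $(y,e,e^*)\in\mathfrak{sl}_2(F_0)\times F_0^2\times(F_0^2)^*$. Its *invariants* are the scalars
$$\lambda=y^2/\theta^2,\qquad\mu_0=e^*e,\qquad\mu_1=e^*ye.$$
Put $\delta=\mu_1+\mu_0y$. We assume that the triple is regular semisimple, which means that $\operatorname{Nm}\delta=\mu_1^2-\theta^2\lambda\mu_0^2\ne0$. Set $N=\operatorname{ord}\operatorname{Nm}\delta$.

We call the invariants *integral* if $\lambda,\ \mu_1,\ \theta^2\mu_0^2$ lie in $O$, and *deep* if these three lie in $\varpi O$. They are *primitive* if they are integral but not deep. A tilde indicates passage to the triple $(y/\varpi,e/\varpi,e^*)$. Its invariants are
$$(\lambda/\varpi^2,\ \mu_0/\varpi,\ \mu_1/\varpi^2),\tag{3.1}$$
so $\tilde\delta=\delta/\varpi^2$ and $\tilde N=N-4$.

We define a function $\psi$ on $\mathfrak{sl}_2(F_0)$. If $\varepsilon=0$, let $\psi=\mathbf 1_{\mathfrak{sl}_2(O)}$. If $\varepsilon=1$, let $\psi$ be supported on the integral $y$ whose reduction is nonzero and nilpotent, and there put
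$$\psi(y)=\eta(\det(b,yb))\qquad\text{for any } b\in O^2 \text{ with }\det(b,yb)\in O^\times.$$
This is well defined. Indeed, $b$ is unique up to $O[y]^\times$, and norms of such units are squares modulo $\varpi$.

Write $\mathbf 1$ for the characteristic function of the integral elements, and let $h_0$ be the matrix $(e,ye)$. Define $P$ by
$$\eta(\det h_0)\int\psi(h^{-1}yh)\,\mathbf 1(h^{-1}e)\,\mathbf 1(e^*h)\,\eta(\det h)\,|\det h|^s\,dh=|\det h_0|^s\,P(q^s).\tag{3.2}$$
Then $P=0$ unless the invariants are integral.

Suppose they are integral, and put $R=O[y]$. Identify $F_0[y]$ with $F_0^2$ by $z\mapsto ze$, so that $e^*(z)$ is the coefficient of $y$ in $\delta z$. Call a lattice $L$ *admissible* if $yL\subset L$, $e\in L$ and $e^*L\subset O$. The admissible lattices are the $R$-modules between $R$ and $\delta^{-1}R$. Let $\ell(L)$ be the length of $L/R$. Taking $L=hO^2$ in (3.2) gives
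$$P=\sum_{L\text{ admissible}}(-X)^{\ell(L)}\quad(\varepsilon=0),\qquad\quad
P=\sum_{z\mid\delta}\eta(\operatorname{Nm}z)\,X^{\operatorname{ord}\operatorname{Nm}z}\quad(\varepsilon=1).\tag{3.3}$$
The second sum runs over the divisors of $\delta$ in $R$ modulo $R^\times$, because $\psi$ selects the free modules $L=z^{-1}R$.

**Proposition 3.1.** (i) *For deep invariants,*
$$P-qX^2\tilde P=\begin{cases}[N],&\varepsilon=0,\\ 1+\eta(\operatorname{Nm}\delta)X^N,&\varepsilon=1.\end{cases}$$

(ii) *Let the invariants be primitive and $\varepsilon=1$. If $N=0$, then $P=1$. Otherwise $\lambda$ is a unit and $P=\sum_{i=0}^N(\eta(\lambda)X)^i$.*

(iii) *Let the invariants be primitive and $\varepsilon=0$. Then one of the following holds.*

- *One of $\mu_0,\mu_1$ is a unit, and $P=[N]$.*
- *$R\simeq O\times O$ and $P=[N_1][N_2]$, where $N_1,N_2$ are the valuations of the components of $\delta$.*
- *$R\simeq O_F$ and $P=\sum_{i=0}^{N/2}X^{2i}$.*

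*Proof.* (i) The ring $R$ is local, with maximal ideal $(\varpi,y)$, and $\delta$ is not a unit.

Let $\varepsilon=1$. Then $\tilde R=O[y/\varpi]$ is an order, and the maximal ideal of $R$ is $\varpi\tilde R$. The divisors $1$ and $\delta$ contribute $1+\eta(\operatorname{Nm}\delta)X^N$. The other divisors are the elements $\varpi\tilde z$, where $\tilde z$ divides $\tilde\delta$ in $\tilde R$. If $\tilde\lambda\in O$, then $[\tilde R^\times:R^\times]=q$, and they contribute $qX^2\tilde P$. Otherwise $\tilde R$ is étale, so $\eta\circ\operatorname{Nm}$ is nontrivial on $\tilde R^\times$. Their contribution is then $0$, and so is $\tilde P$.

Let $\varepsilon=0$, and let $n_i$ be the number of admissible lattices with $\ell(L)=i$. Fix $0\le i<N$. The lattices of volume $q^i$ or $q^{i+1}$ relative to $R$ represent each vertex of the tree once, and edges are inclusions. In a basis adapted to two such lattices $L_1,L_2$, both exponents vary monotonically along the geodesic joining them. So every lattice on the geodesic lies between $L_1\cap L_2$ and $L_1+L_2$. Hence the admissible ones form a subtree. It is nonempty, as a composition series of $\delta^{-1}R/R$ shows.

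If $L$ is admissible with $\ell(L)=i+1$, its neighbors in this subtree correspond to the hyperplanes of $L/(\varpi L+yL+Oe)$. This space is nonzero by Nakayama's lemma. It has dimension $2$ exactly when $L$ is admissible for $(y/\varpi,e/\varpi,e^*)$, and then $\tilde\ell(L)=i-2$. Counting edges gives
$$n_i+n_{i+1}-1=n_{i+1}+q\,\tilde n_{i-2}.$$
Thus $n_i=1+q\tilde n_{i-2}$. This also holds for $i=N$, and (i) follows.

(ii) The case $N=0$ is clear. If $N>0$, then $\mu_1\in\varpi O$, so $\lambda$ is a unit. Then $R$ is a discrete valuation ring with uniformizer $y$, and $\eta(\operatorname{Nm}y)=\eta(-\theta^2\lambda)=\eta(\lambda)$.

(iii) If $\mu_0$ or $\mu_1$ is a unit, then $R/\delta R$ is a cyclic $O$-module. Otherwise $\lambda$ is a unit and $R$ is étale. In each case the formula is immediate from (3.3). ∎

### 3.2. The unitary side

Let $B\supset F$ be a quaternion algebra, with main involution $\beta\mapsto\bar\beta$. Right multiplication by $F$ and the form $\langle\beta,\beta\rangle=\operatorname{Nm}\beta$ make $B$ a hermitian plane, which is split if and only if $B$ is. Its traceless skew-hermitian endomorphisms are the left multiplications by traceless $x\in B$.

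To such an $x$ and a vector $\beta\in B$ we attach the traceless element $w=\beta\theta\bar\beta$ and the invariants
$$\lambda=x^2,\qquad\mu_0=\operatorname{Nm}\beta,\qquad\mu_1=\langle x\beta\theta,\beta\rangle=\tfrac12(xw+wx).$$
Note that $w^2=\theta^2\mu_0^2$. We assume that $\operatorname{Nm}\delta\neq0$, and let $P$ be the polynomial with these invariants. The Gram determinant of $\beta,\,x\beta\theta$ is $-\operatorname{Nm}\delta$, so $\eta(\operatorname{Nm}\delta)=1$ exactly when $B$ is split. Choose $\Pi\in B$ of norm $\varpi$, and put
$$\tilde x=\Pi x\Pi^{-1}/\varpi,\qquad\tilde\beta=\Pi\beta/\varpi.\tag{3.4}$$
This pair has the invariants (3.1), and $\tilde w=\Pi w\Pi^{-1}/\varpi$.

Now let $B=\operatorname{End}_{F_0}(F)$. Call an $O_F$-lattice in $B$ *special* if it is self-dual for $\operatorname{tr}_{F/F_0}\langle\,,\rangle$. The self-dual $O$-lattices are the $\operatorname{Hom}(M',M)$, where $M,M'\subset F$ are lattices of equal volume. Such a lattice is special exactly when $M'$ is a fractional ideal. Hence $M$ identifies the special lattices with all vertices of the tree if $\varepsilon=1$, and with the vertices at even distance from $O_F$ if $\varepsilon=0$.

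**Lemma 3.2.** *The special lattice attached to $M$ contains $\beta$ if and only if $wM\subset M$.*

*Proof.* After left multiplication by an element of norm $1$, we may assume that the lattice is $O_B=\operatorname{End}(M')\supset O_F$. Necessity is then clear. For sufficiency, let $\pi$ be a uniformizer of $F$. Replacing $\beta$ by $\beta\pi$ multiplies $w$ by $\operatorname{Nm}\pi$. So it is enough to show that $w\notin\varpi O_B$ when $\beta\in O_B\smallsetminus O_B\pi$.

Work modulo $\varpi$. If $\beta$ is invertible, then $w\ne0$. If $\beta$ has rank one, the image of $\bar\beta$ is $\ker\beta$, so $w=0$ would make this line $\theta$-stable. That is impossible if $\varepsilon=0$, and it forces $\beta\in O_B\pi$ if $\varepsilon=1$. ∎

**Proposition 3.3.** *The number $C(x,\beta)$ of $x$-stable special lattices containing $\beta$ equals $P(1)$.*

*Proof.* Let $\mathcal T$ be the subtree of vertices stable under $x$ and $w$. By Lemma 3.2, $C=\#\mathcal T$ if $\varepsilon=1$, and $C=\#\mathcal T_{\rm even}$ if $\varepsilon=0$. For non-integral invariants $\mathcal T$ is empty. For integral invariants, $1,x,w,xw$ span an order of $B$, so $\mathcal T$ is finite and nonempty. We use induction on $N$.

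*Deep invariants.* At a vertex of $\mathcal T$, the reductions of $x$ and $w$ span a totally isotropic subspace of $\mathfrak{sl}_2(\mathbb F_q)$. This is a nilpotent line or zero, and the vertex has degree $1$ or $q+1$ in $\mathcal T$ accordingly. The vertices of degree $q+1$ form $\Pi^{-1}\tilde{\mathcal T}$, and $\Pi$ reverses parity. Counting the $\#\mathcal T-1$ edges by their odd endpoints gives
$$\#\mathcal T_{\rm even}=1+q\,\#\tilde{\mathcal T}_{\rm even}.$$
The same holds for odd vertices. So $C=1+\varepsilon+q\tilde C$, which is the recursion for $P(1)$ in Proposition 3.1(i).

*Primitive invariants, $\varepsilon=1$.* If $N=0$, the order spanned by $1,x,w,xw$ is maximal, and $C=1$. Otherwise $\lambda$ is a unit and $\eta(\lambda)^N=\eta(\operatorname{Nm}\delta)=1$. If $\lambda$ is not a square, then $N$ is even and $x$ stabilizes just one vertex, so $C=1$. If $\lambda$ is a square, diagonalize $x$. The product of the off-diagonal entries of $w$ has valuation $N$, so $\mathcal T$ is a segment with $N+1$ vertices. These values agree with Proposition 3.1(ii).

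*Primitive invariants, $\varepsilon=0$.* Here $N$ is even, and we follow the three cases of Proposition 3.1(iii). In the first, the $O_F$-lattice $L$ spanned by $\beta,x\beta$ has $L^*/L$ cyclic of length $N$, so $C=1$. In the other two, stable lattices decompose along the eigenlines of $x$. If $R\simeq O\times O$, these lines are orthogonal, and the components of $\beta$ have norms of valuations $N_1,N_2$. So $C=1$ if both are even, and $C=0$ otherwise. If $R\simeq O_F$, the lines are isotropic, and the components of $\beta$ pair to an element of valuation $N/2$. So $C=N/2+1$. ∎

## 4. Intersection numbers on the Lubin–Tate space

Let $O_j=O+\varpi^jO_F$. A quasi-canonical lifting of level $j$ is a lifting of $\mathbb E$ with endomorphism ring $O_j$. It is defined over the ring of integers $\breve O_j$ of the class field of $\breve F$ with group $O_F^\times/O_j^\times$. Let $e_j$ be the ramification index of $\breve O_j$ over $O$. If $\varepsilon=1$, then $e_j=2q^j$. If $\varepsilon=0$, then $e_0=1$ and $e_j=q^j+q^{j-1}$ for $j\ge1$.

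**Theorem 4.1** (Gross [Gr], Keating [Ke]; see [Vo, Th. 2.1]). *Let $x\in D\smallsetminus F$ and $r_j=\max_{z\in O_j}\operatorname{ord}_D(x-z)$. The locus in $\operatorname{Spf}\breve O_j$ where $x$ lifts to an endomorphism of a quasi-canonical lifting of level $j$ has length*
$$I_j(x)=\sum_{0\le i\le r_j}c_j(i),\qquad c_j(i)=\begin{cases}q^{\lfloor i/2\rfloor},&i<2j,\\ e_j/2,&i\ge2j.\end{cases}$$

Take $(x,\beta)$ as in §3.2, now with $B=D$. Let $\mathcal Z(\beta)\subset\mathcal L$ be the locus where $\beta$ lifts to a homomorphism $\bar{\mathcal E}\to\mathcal X$. Let $I(x,\beta)$ be the length of the locus in $\mathcal Z(\beta)$ where $x$ lifts to an endomorphism of $\mathcal X$. Put $m=\operatorname{ord}_D\beta$ and $x_0=\beta^{-1}x\beta$.

**Lemma 4.2.** *We have $I(x,\beta)=\sum_jI_j(x_0)$, where $0\le j\le m$, and $j\equiv m\bmod2$ if $\varepsilon=0$.*

*Proof.* We may assume $m\ge0$. The obstruction to lifting $\beta$ lies in a module of rank one, so $\mathcal Z(\beta)$ is defined by one equation. This equation is nonzero on the special fiber, where $\mathcal X$ generically has connected part of height $1$. Hence $\mathcal Z(\beta)$ is finite flat over $O_{\breve F}$. Taking kernels identifies its generic fiber with the étale scheme of $O$-submodules of order $q^m$ of $\bar{\mathcal E}$.

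These submodules correspond to the lattices in $F$ containing $O_F$ with index $q^m$. Such a lattice has the form $(\varpi^jz)^{-1}O_j$, with $z\in O_F$ and $j+\operatorname{ord}\operatorname{Nm}z=m$. By Lubin–Tate theory the Galois group acts through $O_F^\times$, with one orbit for each $j$ in the stated range. The corresponding component has normalization $\operatorname{Spf}\breve O_j$, and it carries a quasi-canonical lifting with endomorphism ring $\beta O_j\beta^{-1}$. The lifting locus of $x$ is also defined by one equation, so the length is additive over the components. ∎

**Proposition 4.3.** *For $B=D$ we have $P(1)=0$ and $P'(1)=-I(x,\beta)$.*

*Proof.* Write $x_0=a\theta+b$ with $a\in F_0$ and $b\in F^\perp$, and put $l=\operatorname{ord}_Db$. Then
$$\mu_1=a\theta^2\mu_0,\qquad\operatorname{Nm}\delta=-\theta^2\mu_0^2b^2,\qquad N=\varepsilon+2m+l.$$
If $\varepsilon=0$, then $l$ and $N$ are odd. Abbreviate $I_j=I_j(x_0)$, and note that $I_0=(1+\varepsilon)(l+1)/2$. The invariants are integral exactly when $x,\beta\in O_D$. Otherwise $P$ and $I$ both vanish. We use induction on $N$.

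*Deep invariants.* The substitution (3.4) replaces $(x_0,m)$ by $(x_0/\varpi,m-1)$. Since $x_0$ is traceless, the maximum defining $r_j$ is attained on $\varpi^j\theta O$. Thus $r_j=\tilde r_{j-1}+2\geq1$ for $j\ge1$.

For $j\geq1$ we have $c_j(0)=c_j(1)=1$ and, with one exception, $c_j(i+2)=qc_{j-1}(i)$. Hence
$$I_j=2+q\tilde I_{j-1}.$$
The exception is $\varepsilon=0$, $j=1$. There $c_1(i+2)=qc_0(i)+\frac12$ and $r_1=l$, which adds $(l-1)/2$ to the right side. Summing over $j$ gives
$$I-q\tilde I=\begin{cases}(l+1)/2+m=(N+1)/2,&\varepsilon=0,\\ l+1+2m=N,&\varepsilon=1.\end{cases}$$
By Proposition 3.1(i) and induction, $P(1)=0$ and $-P'(1)$ satisfies this same recursion.

*Primitive invariants, $\varepsilon=1$.* Since $N>0$, $\lambda$ is a unit, so $l=0$. It is not a square, so $P=[N]$. Every $I_j$ equals $1$, and $I=m+1=(N+1)/2$.

*Primitive invariants, $\varepsilon=0$.* If $m=0$, then $P=[N]$ and $I=I_0=(N+1)/2$. If $m>0$, then $\lambda$ and $a$ are units. So $R\simeq O\times O$, and $\delta=\mu_0(a\theta^2+y)$ gives $P=[m][m+l]$. Also $I_j=1$ for $j\ge1$. Thus $I=(m+1)/2$ for odd $m$, and $I=(m+l+1)/2$ for even $m$, as required. ∎

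## 5. Proof of the local identities

We now prove Proposition 2.1. We rescale the hermitian forms by $\langle\,,\rangle=\theta^{-2}(\,,)$. In a split plane, the special lattices are then the self-dual ($\varepsilon=0$) or $\theta$-modular ($\varepsilon=1$) lattices for $(\,,)$. They form one orbit under the unitary group [Ja].

On each copy of $\mathcal L$ in (N3), and after any base change, we have
$$\operatorname{End}_{O_F}(O_F\otimes\mathcal X)=O_F\otimes\operatorname{End}\mathcal X,\qquad
\operatorname{Hom}_{O_F}(\bar{\mathcal E},O_F\otimes\mathcal X)=\operatorname{Hom}(\bar{\mathcal E},\mathcal X).\tag{5.1}$$
Here $\beta$ corresponds to $1\otimes\beta\theta+\theta\otimes\beta$, whose hermitian norm is a fixed unit times $\theta^2\operatorname{Nm}\beta$. After changing the framing of $\mathcal X$ by a unit of $O_D$, this identifies the non-split plane with $(D,\operatorname{Nm})$.

### 5.1. Lie algebras in cases (a)–(c)

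Write an element $\xi'\in\theta M_n(F_0)$ and a skew-hermitian endomorphism $\xi$ of $W$ or $\mathbb W$ as
$$\xi'=\begin{pmatrix}\alpha+y/\theta&\theta e\\-\kappa\theta e^*&d\end{pmatrix},\qquad
\xi=\begin{pmatrix}\alpha+x&\kappa\beta\\-(\,\cdot\,,\beta)&d\end{pmatrix},$$
with $x,y$ traceless and $\alpha,d\in\theta F_0$. If $\xi'$ and $\xi$ are conjugate under $\mathrm{GL}_{n-1}(F)$, they have the same $\alpha$ and $d$, and $(y,e,e^*)$ and $(x,\beta)$ have the same invariants. Put
$$\phi_0(\xi')=\mathbf 1(\alpha)\,\mathbf 1(d)\,\psi(y)\,\mathbf 1(e)\,\mathbf 1(e^*).$$

Let $L$ lie in the $H$-orbit of $\Lambda^\flat$. The off-diagonal blocks of $\xi$ preserve $L\oplus O_Fu$ when $\kappa\beta\in L$ and $\beta\in L^*$. In all three cases this amounts to $\beta\in L$. So $\xi$ preserves $L\oplus O_Fu$ exactly when $\alpha,d\in O_F$, $xL\subset L$ and $\beta\in L$.

Likewise, $\xi$ lifts to $Y\times\bar{\mathcal E}$ exactly when $\alpha,d\in O_F$ and $x,\beta$ lift. Indeed, the adjoint of $\beta$ lifts whenever $\beta$ does, and the converse holds in (b), where $Y$ is principally polarized.

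Assume that $\alpha,d\in O_F$, since otherwise all the quantities below vanish. For $n=3$, Propositions 3.3 and 4.3 and (5.1) give:

**(L1)** On $W$, the number of lattices $L\oplus O_Fu$ preserved by $\xi$ is $P(1)$.

**(L2)** On $\mathbb W$, we have $P(1)=0$, and the lifting locus of $\xi$ has length $-(1+\varepsilon)P'(1)$.

Both statements also hold for $n=2$, where $x=y=0$. Take $\psi=1$ and $h_0=e$ in (3.2). Then $P=[N]$ with $N=\operatorname{ord}(e^*e)$, read as $0$ if $N<0$. On $W$, $N$ is even, and the unique self-dual lattice contains $\beta$ exactly when $N\ge0$. On $\mathbb W$, $N$ is odd and $\beta\in F^\perp\subset D$ by (N2). For $N>0$, its lifting locus has length $I_0(\beta)=(N+1)/2$.

### 5.2. The Cayley transform

Fix an ordered list of matrices $\zeta$ as follows. If $\varepsilon=0$, take $q+1$ scalars of norm one that are distinct modulo $\varpi$. In case (c), take the four matrices $\operatorname{diag}(\pm1_2,\pm1)$. A matrix $g$ has *class* $\zeta$ if $\zeta$ is the first in the list with $\det(g+\zeta)\in O_F^\times$. This condition is open, closed, and invariant under conjugation by $\mathrm{GL}_{n-1}(F)$.

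**Lemma 5.1.** *A unitary element $g$ has a class if it preserves some $L\oplus O_Fu$ or lifts to some $Y\times\bar{\mathcal E}$. If $\varepsilon=0$, every element of $S(O)$ has a class.*

*Proof.* If $\varepsilon=0$, the characteristic polynomial is integral and has at most $3<q+1$ roots modulo $\varpi$.

In case (c), let $A$ and $b$ be the upper blocks of $g$. Then $A\in O_F\otimes O_B$ for a maximal order $O_B$, and $(b,b)\in\varpi O$. The relation $gg^*=1$ gives $\operatorname{tr}(AA^*)=2-(b,b)/\kappa$. Modulo $\theta$, the adjoint is the main involution, so $\det A\equiv1$. Therefore
$$\sum_{\zeta_1,\zeta_2=\pm1}\zeta_2\det\big(g+\operatorname{diag}(\zeta_11_2,\zeta_2)\big)=4(\det A+1)$$
is a unit. All four terms are integral, so one of them is a unit. ∎

For unitary $g$ of class $\zeta$, the element $\xi=(\zeta^{-1}g-1)(\zeta^{-1}g+1)^{-1}$ is skew-hermitian, and $\det(1-\xi)$ is a unit. By Cayley–Hamilton, an $O_F$-order containing $\zeta$ contains $g$ if and only if it contains $\xi$. Now $\operatorname{Orb}(g,\mathbf 1_K)$ counts the $g$-stable lattices $L\oplus O_Fu$, and $\Delta\cap g\Delta$ is the lifting locus of $g$. So these are computed by (L1) and (L2). If $g$ has no class, the count is zero and the locus is empty.

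For $\gamma\in S$ of class $\zeta$, write $\zeta=\chi/\bar\chi$ with $\chi$ block scalar. Then $\gamma_0=\chi^{-1}\gamma\bar\chi$ lies in $S$ and is $\mathrm{GL}_{n-1}(F)$-conjugate to $\zeta^{-1}\gamma$. The map $\gamma\mapsto\xi'=(\gamma_0-1)(\gamma_0+1)^{-1}$ is an equivariant homeomorphism onto an open and closed subset of $\theta M_n(F_0)$, and it respects matching. Define
$$\phi(\gamma)=\omega(\gamma)^{-1}\,\eta(\det h_0)\,\phi_0(\xi'),$$
and put $\phi(\gamma)=0$ if $\gamma$ has no class.

The polynomials $(1+T)^i(1-T)^{n-1-i}$ form a basis over $\mathbb Z[1/2]$ of the polynomials of degree less than $n$. Hence $\det(u,\dots,\gamma^{n-1}u)/\det h_0$ is a constant times $\det(1-\xi')^{1-n}$. So the factor $\omega(\gamma)^{-1}\eta(\det h_0)$ extends to a locally constant invariant function on each class, and $\phi\in C_c^\infty(S)$.

In case (a) this factor is $1$, and $\phi_0$ is the characteristic function of the integral matrices. Thus $\phi=\mathbf 1_{S(O)}$. By (3.2), (L1) and (L2), Proposition 2.1 holds in cases (a)–(c).

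### 5.3. Case (d)

Write $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in S$ and $t=1-\operatorname{Nm}d=c\bar b$. Then $\omega(\gamma)=\tilde\eta(\bar b)$. For matching $g$, the vector $gu-du$ is orthogonal to $u$ and has norm $\kappa t$. So $g\in\mathrm U(W)$ exactly when $\eta(-t)=1$.

Let $\sigma(t)$ be $1$, $\frac12$ or $0$ according as $\operatorname{ord}t\ge0$, $\operatorname{ord}t=-1$ or $\operatorname{ord}t<-1$. The valuation $\operatorname{ord}$ takes values in $\frac12\mathbb Z$ on $F^\times$. Put
$$\phi(\gamma)=\sigma(t)\Big(\tilde\eta(\bar b)^{-1}\,\mathbf 1_{\{0\le\operatorname{ord}b<1\}}+\tilde\eta(-c)\,\mathbf 1_{\{-2<\operatorname{ord}c\le-1\}}\Big).$$
This function lies in $C_c^\infty(S)$. In the orbital integral, its two terms contribute at $\operatorname{ord}h=\lfloor\operatorname{ord}b\rfloor$ and at $\operatorname{ord}h=-1-\lceil\operatorname{ord}c\rceil$. These differ by $1+\operatorname{ord}t$, so we may take
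$$P=\sigma(t)\big(1+\eta(-t)X^{1+\operatorname{ord}t}\big).$$

Put $\beta=\theta u$, so that $\langle\beta,\beta\rangle=-\kappa$ is a unit.

Suppose that $g\in\mathrm U(W)$. In Lemma 3.2 the element $w^2$ is a uniformizer, so $w$ stabilizes exactly two vertices. Hence $\Lambda^\pm$ are the only special lattices containing $\beta$. The integral $\operatorname{Orb}(g,\mathbf 1_K)$ counts the lattices common to $\{\Lambda^\pm\}$ and $\{g\Lambda^\pm\}$, that is, those $\Lambda^\pm$ that contain $g\beta$. If $\operatorname{ord}t\ge0$, then $gu\in\Lambda^\flat\oplus O_Fu$, and both do. If $\operatorname{ord}t=-1$, then $g\beta$ is a primitive vector of $\Lambda^\flat\oplus O_Fu$ that is isotropic modulo $\theta$, and exactly one does. Otherwise neither does. The count is $2\sigma(t)=P(1)$.

Suppose that $g\in\mathrm U(\mathbb W)$. The kernel of the isogeny in (N4) is killed by $\theta$, so $\beta$ lifts over $\Delta$. On each copy of $\mathcal L$ we have $\beta\in O_D^\times$. So $\mathcal Z(\beta)$ is a section, and it equals $\Delta$ there. The intersection $\mathcal Z(\beta)\cap\mathcal Z(g\beta)$ is the locus where $\beta^{-1}(g\beta)\in D$ lifts to an endomorphism of the canonical lifting. This element has the form $d+b_0$, with $b_0\in F^\perp$ of norm $t$. It is a unit, so $\operatorname{ord}t\geq0$. Theorem 4.1 gives
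$$\operatorname{Int}(g)=2(1+\operatorname{ord}t)=-2P'(1).$$
This completes the proof of Proposition 2.1 and of Theorem 1.2. ∎

## 6. The arithmetic intersection pairing

We return to the global setting. Let $E\supset F$ be the reflex field, $Z=Z^{\mathbb Q}$ the auxiliary torus, and $w_0$ the place of $F$ above $v_0$. Let $K=K_H\times K_G$ be the level, and put $K'_H=K_H\cap K_G$.

For a place $\nu\mid w_0$ of $E$, the semi-global model $\mathcal M$ classifies polarized abelian schemes $A_0,A^\flat,A$ with $F$-action, of ranks $1,n-1,n$, with level structures. The CM abelian scheme $A_0$ varies in a finite étale stack $\mathcal M_0$, whose complex fiber is $[Z(\mathbb Q)\backslash Z(\mathbb A_f)/K_Z]$. The diagonal cycle is $z=\operatorname{vol}(K_Z)\operatorname{vol}(K'_H)[\mathcal M_H]$, where $\mathcal M_H$ is the model of level $K_H'$. On it $A=A^\flat\times A_0$, up to a specified $p$-power isogeny in case (d). Let $R(\mathbf 1_{KgK})$ be the usual Hecke correspondence. By definition,
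$$\operatorname{Int}_{v_0}(f)=\frac1{\tau(Z)[E:F]}\sum_{\nu\mid w_0}\langle R(f)z,z\rangle_\nu\log q_\nu,\qquad\tau(Z)=\operatorname{vol}\big(Z(\mathbb A_f)/Z(\mathbb Q)\big).$$

On the analytic side, summing over the rational regular semisimple orbits,
$$J(f')=\sum_\gamma\prod_v\operatorname{Orb}(\gamma,f'_v),\qquad
\partial J_{v_0}(f')=\sum_\gamma\partial\!\operatorname{Orb}(\gamma,f'_{v_0})\prod_{v\ne v_0}\operatorname{Orb}(\gamma,f'_v).$$
The Gaussian condition says that $\prod_{v\mid\infty}\omega_v(\gamma)\operatorname{Orb}(\gamma,f'_v)$ is $1$ if $\gamma$ matches an element for the negative definite space, and is $0$ otherwise. For rational $\gamma$ we have $\prod_v\omega_v(\gamma)=1$.

Rescaling a Haar measure multiplies both sides of Theorem 1.1 by the same constant, provided that $f'$ is rescaled to remain a transfer. We may therefore assume that the local factors of $K_Z$ have volume $1$ and use the normalizations of Section 2 at $v_0$. In (i) we then allow $f'_{v_0}$ to be any multiple of the characteristic function.

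Let $\mathbb W^\flat$ now be the negative definite hermitian space isometric to $W^\flat$ at all finite $v\ne v_0$. The space $W^\flat$ has signature $(1,n-2)$ at one infinite place and is negative definite at the others. By the product formula the two spaces differ at $v_0$, in agreement with §2.1. Put $\Gamma=G_{\mathbb W}(F_0)$ and $\Gamma_H=\mathrm U(\mathbb W^\flat)(F_0)$, and let $\mathbb A'$ be the finite adeles of $F_0$ away from $v_0$.

**Proposition 6.1.** *We have the finite sum*
$$\operatorname{Int}_{v_0}(f)=\log q_{w_0}\sum_{g\in\Gamma_H\backslash\Gamma_{\rm rs}/\Gamma_H}\operatorname{Int}(g)\operatorname{Orb}(g,f^{v_0}).$$

*Proof.* Fix $\nu$, and work in the fiber over a point $A_0\in\mathcal M_0(O_{\breve E_\nu})$.

*Support.* A geometric point of the intersection gives two points of $\mathcal M_H$, with quasi-isogenies between their members $A^\flat$ and between their members $A$. Comparing the two quasi-isogenies gives an $F$-linear self-quasi-isogeny $\varphi$ of $A^\flat\times A_0$. Its $v_1$-adic realization is regular semisimple, by the hypothesis on $f$. If $u$ denotes the inclusion of $A_0$, then $(u,\varphi u,\dots,\varphi^{n-1}u)$ is a quasi-isogeny $A_0^n\to A$. The signatures of $A_0^n$ and $A$ differ, so the characteristic is $p$.

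It follows that $V=\operatorname{Hom}^\circ_F(A_0,A^\flat)$ is a positive definite hermitian space of dimension $n-1$, and that $A^\flat$ is isogenous to $A_0\otimes V$, compatibly with polarizations. The level structure and Lemma A.1 show that $V_v\simeq-W^\flat_v$ for all finite $v\neq v_0$. So $V\simeq-\mathbb W^\flat$, and the intersection lies in a single isogeny class.

*Uniformization.* A point in this class, together with quasi-isogenies to a base point, is the same as a pair of framed $v_0$-divisible groups and a level structure away from $v_0$. At the places $v\mid p$ other than $v_0$, this is Lemma A.1. By that lemma and the Serre–Tate theorem, the description persists over Artinian rings. Thus, along the class, the fibers of $\mathcal M$ and $\mathcal M_H$ are the base changes to $O_{\breve E_\nu}$ of
$$\Gamma\backslash\big[\mathcal N\times G_W(\mathbb A')/K^{v_0}\big]\qquad\text{and}\qquad\Gamma_H\backslash\big[\Delta\times H(\mathbb A')/K_H'^{\,v_0}\big],$$
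as in [RZ, Ch. 6]. If $F_{0,v_0}\ne\mathbb Q_p$, which happens only in case (a), we use here the comparison theorem of [M2, Part I]. It identifies the absolute and relative Rapoport–Zink spaces, compatibly with the group actions and with products.

*Unfolding.* On the sheet $\mathcal N\times\{h_1\}$, the cycle $R(f)[\mathcal M_H]$ is $\sum f^{v_0}(h_1^{-1}gh_2)\,g\Delta$. The sum runs over $(g,h_2)\in\Gamma\times^{\Gamma_H}H(\mathbb A')/K_H'^{\,v_0}$. Base change multiplies lengths by the ramification index $e(\nu/w_0)$. Including the volume factors in $z$, the fiber therefore contributes
$$e(\nu/w_0)\iint_{(\Gamma_H\backslash H(\mathbb A'))^2}\ \sum_{g\in\Gamma}f^{v_0}(h_1^{-1}gh_2)\operatorname{Int}(g)\,dh_1\,dh_2.$$
Only regular semisimple $g$ occur, and their stabilizers are trivial. So the integral unfolds to $\sum_g\operatorname{Int}(g)\operatorname{Orb}(g,f^{v_0})$. The sum is finite, because the contributing orbits have rational invariants lying in a compact adelic set.

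Finally, $\mathcal M_0$ has mass $\tau(Z)$, and $\sum_\nu e(\nu/w_0)\log q_\nu=[E:F]\log q_{w_0}$. ∎

*Proof of Theorem 1.1.* The transfer identity at $p$ equates two products of functions of independent variables $\gamma_v$, $v\mid p$. Neither product vanishes identically, since $f_p$ is the characteristic function of an open compact subgroup. So corresponding factors are proportional. After moving a scalar between factors of $f'$, we may assume by Theorem 1.2 that $f'_{v_0}$ and $f^\natural$ have the same orbital integrals. In (i), both are multiples of the same function, so $f'_{v_0}=f^\natural$.

Put $f''=f^\natural\otimes f'^{\,v_0}$. This function again satisfies the hypotheses of the theorem. Let $\Sigma$ be the set of rational regular semisimple orbits with $\prod_{v\ne v_0}\operatorname{Orb}(\gamma,f'_v)\ne0$. Each $\gamma\in\Sigma$ matches an element for a hermitian space that agrees with $\mathbb W^\flat$ away from $v_0$, and hence everywhere. Theorem 1.2, the transfer identities and the product formula now give
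$$\partial J_{v_0}(f'')=-\log q_{w_0}\sum_g\operatorname{Int}(g)\operatorname{Orb}(g,f^{v_0})=-\operatorname{Int}_{v_0}(f).$$
This proves (i) and the last assertion of (ii).

It remains to treat the given $f'$ in (ii). Only finitely many $\gamma\in\Sigma$ have invariants in a given $v_0$-adically compact set. So, for a small compact open neighborhood $U$ of $\gamma\in\Sigma$, the orbital integral of $\omega_{v_0}^{-1}\mathbf 1_U$ is nonzero at $\gamma$ and zero on the rest of $\Sigma$. A finite linear combination $f'_{{\rm corr},v_0}$ of such functions satisfies
$$\operatorname{Orb}(\gamma,f'_{{\rm corr},v_0})=\partial\!\operatorname{Orb}(\gamma,f^\natural-f'_{v_0})\qquad\text{for all }\gamma\in\Sigma.$$
Then $J(f'_{\rm corr})=\partial J_{v_0}(f'')-\partial J_{v_0}(f')$, which proves (ii). ∎

**Remark 6.2.** The correction function just constructed depends on all of $f'$, as the theorem allows. To make it depend on $f'_{v_0}$ alone, combine Proposition 2.1 with the density principle, as in [RSZ1, Lem. 5.18]. That principle says that a test function with vanishing regular semisimple orbital integrals is a sum of functions $\phi-\eta(\det h)\,\phi(h^{-1}\cdot h)$. It is known for $n\le3$, cf. [Z2, RSZ1], and is not used above.

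## Appendix A. Places of banal signature

**Lemma A.1.** *Let $v\mid p$ with $v\ne v_0$. Over $\overline{\mathbb F}_p$, the conditions imposed at $v$ in* [RSZ3, §4] *hold if and only if $A[v^\infty]\simeq A_0[v^\infty]\otimes L$ for a hermitian lattice $L\simeq-\Lambda_v$. Such a group has a unique deformation satisfying these conditions, and $O_F$-linear homomorphisms between such groups lift. The same holds for $A^\flat$.*

*Proof.* Fix a place of $F$ above $v$, with uniformizer $\pi$. Decompose the covariant Dieudonné crystal $\mathbb D$ at that place according to the embeddings $\iota$ of the maximal unramified subfield. Let $Q_\iota$ be the characteristic polynomial of $\pi$ on $\operatorname{Lie}_\iota A_0$, and let $a_\iota$ be its degree.

The Kottwitz condition gives $\operatorname{Lie}_\iota A$ rank $na_\iota$, and the Eisenstein condition says that $Q_\iota(\pi)$ kills it. Since $\mathbb D_\iota/Q_\iota(\pi)\mathbb D_\iota$ has the same rank, the Hodge filtration must be $Q_\iota(\pi)\mathbb D_\iota$. Grothendieck–Messing theory then gives the uniqueness of deformations and the lifting of homomorphisms.

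Over $\overline{\mathbb F}_p$, it follows that Verschiebung has image $\pi^{a_\iota}$ times the $\iota$-component in the Dieudonné modules of both $A$ and $A_0$. Their $O_F$-linear Hom-module is therefore a unit-root crystal, and it is generated by its invariants $L$. This says that $A[v^\infty]=A_0[v^\infty]\otimes L$. Conversely, such a product satisfies both conditions, and the lifting of $A_0$ provides its deformation.

The polarization condition says that $L$ is a vertex lattice of the same type as $\Lambda_v$. For non-split $v$, the sign condition says that $L\otimes\mathbb Q$ and $-W_v$ have the same Hasse invariant. Indeed, the adjusting sign $(-1)^{\sum r_\varphi}$ in its definition is $1$, because the signature $r_\varphi$ is $0$ for every $\varphi$ in the CM type that induces $v$. Vertex lattices of one type in one hermitian space are isometric, by [Ja] for non-split $v$ and by elementary divisors for split $v$. So the polarization and sign conditions together amount to $L\simeq-\Lambda_v$. ∎
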